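\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\metric}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Shifted Heintze-Karcher inequalities]{Short proofs of the shifted
Heintze-Karcher inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Heintze-Karcher type inequality of Li, Wei
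and Xu for domains in hyperbolic space with boundary mean curvature greater
than $-1$. The proof covers a Euclidean projection of the domain by straight
segments, and uses neither a flow nor the cut locus. It works for any shift of
the mean curvature. We also give a short self-contained proof of their
inequality for static-convex domains in sub-static warped product manifolds.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Alexandrov \cite{Alex56}, a closed embedded hypersurface of
constant mean curvature in $\RR^{n+1}$ is a round sphere. One route to this
theorem, due to Ros \cite{Ros87} and going back to Heintze and Karcher
\cite{HK78}, is the inequality
\begin{equation}\label{HK}
\int_\Sigma\frac{1}{p_1(\kappa)}\,d\mu\ge (n+1)\Vol(\Omega).
\end{equation}
Here $\Omega$ is a bounded domain whose smooth boundary $\Sigma$ has positive
mean curvature $p_1(\kappa)=\frac1n\sum_i\kappa_i$. Montiel and Ros \cite{MR91}
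proved \eqref{HK} by covering $\Omega$ with inward normal segments and
estimating the Jacobian with the arithmetic-geometric mean inequality.

In hyperbolic space $\HH$, let $r$ be the distance to a fixed point $p$, and put
$\lambda=\sinh r$, $\lambda'=\cosh r$ and $u=\metric{\lambda\partial_r}{\nu}$,
where $\nu$ is the outward unit normal. We are concerned with the inequality
\begin{equation}\label{main}
\int_\Sigma\frac{\lambda'-\eps u}{p_1(\kappa)-\eps}\,d\mu
\ge (n+1)\int_\Omega\lambda'\,dv
\end{equation}
for domains with $p_1(\kappa)>\eps$. The case $\eps=0$ is due to Brendle
\cite{Bre13}. The case $\eps=1$ is due to Li-Xu \cite{LX22} for $n=1$ and to
Hu-Wei-Zhou \cite{HWZ24} for $n\ge2$. Li, Wei and Xu then reached domains that
need not be mean-convex.

\begin{thmA}[{\cite[Theorem 1.1]{LWX}}]
Inequality \eqref{main} holds with $\eps=-1$ for every smooth bounded domain in
$\HH$ whose boundary satisfies $p_1(\kappa)>-1$. Equality holds exactly for
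geodesic balls.
\end{thmA}

Their proof moves $\Sigma$ inward at unit speed and derives a monotone quantity
from the evolution equations. Since the moving hypersurface becomes singular,
it also relies on the results of Li-Nirenberg \cite{LN05} on the cut locus and
on a divergence formula for the singular level sets from \cite{HWZ24}. Our main
aim is to prove Theorem A without any of these tools.

\subsection{The inequality in hyperbolic space}
The argument does not depend on the value of the shift, and gives the following.

\begin{thm}\label{thm-H}
Let $n\ge1$ and $\eps\in\RR$. Suppose that the boundary $\Sigma$ of a smooth
bounded domain $\Omega\subset\HH$ satisfies $p_1(\kappa)>\eps$ and
$\lambda'-\eps u>0$. Then \eqref{main} holds, with equality if and only if
$\Sigma$ is a geodesic sphere.
\end{thm}

Since $|u|\le\sinh r<\lambda'$, the second hypothesis is automatic when
$|\eps|\le1$. Thus Theorem \ref{thm-H} contains Theorem A, as well as the cases
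$\eps=0,1$. It also shows that no static-convexity is needed for $0<|\eps|<1$
in $\HH$, which is the case singled out in \cite[Problem 1.1]{LWX}.

We view $\HH$ as the hyperboloid in Minkowski space and let $\pi$ be the
projection that forgets the time coordinate. Then $\int_\Omega\lambda'\,dv$ is
the Euclidean volume of $\pi(\Omega)$, and we apply the method of Montiel and
Ros to the map
\begin{equation}\label{Psi}
\Psi:\Sigma\times\RR\to\RR^{n+1},\qquad
\Psi(X,s)=\pi\bigl(X-s(\nu-\eps X)\bigr).
\end{equation}
For $\eps=0$, a projected normal map is used for the same purpose in the
preprint \cite{IMCF}, where it is attributed to Li; see \cite{Li26} for
Heintze-Karcher inequalities for immersed hypersurfaces. For $\eps=\pm1$, the
lines $X-s(\nu-\eps X)$ are light rays, and they generate the null
hypersurfaces behind the spacetime Heintze-Karcher inequality of
Wang-Wang-Zhang \cite{WWZ17}. What we add is the choice of direction for general
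$\eps$, and the observation that the covering property follows from the
intermediate value theorem along lines through the origin.

\subsection{The inequality in sub-static warped product manifolds}
The second inequality of Li, Wei and Xu \cite[Theorem 1.4]{LWX} allows a more
general ambient space but assumes convexity. The terms in the statement are
defined in Section \ref{sec-pre}.

\begin{thm}\label{thm-W}
Let $M^{n+1}=[0,\bar r)\times N$, $n\ge2$, be a sub-static warped product with
potential $\lambda'$. Let $\Sigma$ be a closed static-convex hypersurface on
which $\lambda'>0$ and $(\lambda'-\eps u)(p_1(\kappa)-\eps)>0$, where
$\eps\in\RR$.
\begin{enumerate}
\item If $\Sigma$ is connected and is the boundary of a bounded domain
$\Omega$, then \eqref{main} holds, with equality if and only if $\Sigma$ is
umbilic and has constant mean curvature.
\item If \eqref{H} holds and $\Sigma\cup\partial M$ is the boundary of a bounded
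domain $\Omega$, then
\begin{equation}\label{main2}
\int_\Sigma\frac{\lambda'-\eps u}{p_1(\kappa)-\eps}\,d\mu
\ge (n+1)\int_\Omega\lambda'\,dv+\lambda(0)^{n+1}\Vol(N,g_N),
\end{equation}
with equality if and only if $\Sigma$ is a slice $\{r\}\times N$.
\end{enumerate}
\end{thm}

In \cite{LWX} this is deduced from a Minkowski type inequality of Li-Xia
\cite{LX19}, and the equality statements assume strict static-convexity at one
point. We prove it without quoting that inequality and without the strictness
assumption. Here the method is not new: we use the Neumann problem of
\cite{Xia16,LX19} and a special case of the weighted Reilly formula of
\cite{LX19} (see \cite{LX17,FP22} for other forms of it). The savings are that
this special case has a short derivation, that the horizon can be cut off along
a slice with no passage to a limit, and that a single identity handles the shift.

Section \ref{sec-pre} fixes the notation. Theorem \ref{thm-H} is proved in
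Section \ref{sec-H} and Theorem \ref{thm-W} in Section \ref{sec-W}. These two
sections are independent of each other.

\section{Preliminaries}\label{sec-pre}

Domains are open and connected. The second fundamental form is
$h(\xi,\eta)=\metric{\bn_\xi\nu}{\eta}$, its eigenvalues with respect to the
induced metric $g$ are $\kappa_1,\dots,\kappa_n$, and we write $p_1$ for
$p_1(\kappa)$.

\subsection{Warped product manifolds}
Let $M=[0,\bar r)\times N$ carry the metric $\bar g=dr^2+\lambda(r)^2g_N$, where
$N^n$ is closed and connected and $\lambda$ is smooth and positive. To include
the space forms, we also allow $M$ to close up smoothly at $r=0$, with
$\lambda'>0$ everywhere. The horizon condition is
\begin{equation}\tag{H}\label{H}
\lambda'(0)=0,\qquad \lambda''(0)>0,\qquad \lambda'>0\ \text{ on }(0,\bar r).
\end{equation}
Put
\[
Q=(\bar\Delta\lambda')\bar g-\bn^2\lambda'+\lambda'\Ric,\qquad
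B=h-\frac{\bn_\nu\lambda'}{\lambda'}\,g .
\]
The manifold is \emph{sub-static} with potential $\lambda'$ if $Q\ge0$, and a
hypersurface is \emph{static-convex} if $B\ge0$.

The field $V=\lambda\partial_r$ satisfies $\bn_\xi V=\lambda'\xi$. With
$u=\metric{V}{\nu}$, this gives $\divv V=(n+1)\lambda'$ and
$\divv_\Sigma V^\top=n(\lambda'-up_1)$. Hence, for a smooth bounded domain $D$
and a closed hypersurface $\Sigma$,
\begin{equation}\label{Mink}
\int_{\partial D}u\,d\mu=(n+1)\int_D\lambda'\,dv,\qquad
\int_\Sigma up_1\,d\mu=\int_\Sigma\lambda'\,d\mu .
\end{equation}
By the first formula, the right sides of \eqref{main} and \eqref{main2} are both
equal to $\int_\Sigma u\,d\mu$. By the second, equality holds whenever $p_1$ is
constant. This settles the ``if'' part of every equality statement above.

\subsection{The hyperboloid model}
Write vectors of Minkowski space as $X=(X^0,\pi X)\in\RR\times\RR^{n+1}$, with
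$\metric{X}{X}=-(X^0)^2+|\pi X|^2$. We take
$\HH=\{\metric{X}{X}=-1,\ X^0>0\}$ and $p=(1,0)$. In polar coordinates
$X=(\cosh r,\theta\sinh r)$ with $\theta\in\mathbb S^n$. Therefore
$\pi:\HH\to\RR^{n+1}$ is a diffeomorphism, $V=\bn X^0$, and
\begin{equation}\label{model}
\lambda'=X^0,\qquad u=\nu^0,\qquad \Vol(\pi(\Omega))=\int_\Omega\lambda'\,dv .
\end{equation}

Let $z\in\bar\Omega$, let $w=\dist(z,\Sigma)$, and let $X\in\Sigma$ be any point
nearest to $z$. Then, at $X$,
\begin{equation}\label{near}
z=\cosh w\,X-\sinh w\,\nu,\qquad \cosh w-\kappa_i\sinh w\ge0 .
\end{equation}
The first relation says that the shortest geodesic from $X$ to $z$ leaves along
the inward normal. For the second, take a unit speed geodesic $\gamma$ of
$\Sigma$ with $\gamma(0)=X$. The function
$G(t)=\cosh\dist(z,\gamma(t))=-\metric{z}{\gamma(t)}$ has a minimum at $0$.
Since $\gamma''=\gamma-h(\gamma',\gamma')\nu$, we have
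\begin{equation}\label{G}
G''=G+h(\gamma',\gamma')\metric{z}{\nu},
\end{equation}
and $G''(0)\ge0$ is the desired inequality.

\section{Proof of Theorem \ref{thm-H}}\label{sec-H}

Averaging the inequalities in \eqref{near} and using $p_1>\eps$, we see that the
continuous function $\varphi=\cosh w-\eps\sinh w$ is positive on $\bar\Omega$.
It equals $1$ on $\Sigma$. Define the compact set
\[
A=\Bigl\{\Bigl(X,\frac{\sinh w(z)}{\varphi(z)}\Bigr):\ z\in\bar\Omega,\
X\in\Sigma,\ \dist(z,X)=w(z)\Bigr\}\subset\Sigma\times[0,\infty).
\]
If $(X,s)\in A$ comes from the point $z$, then dividing \eqref{near} by
$\varphi(z)$ gives
\begin{equation}\label{onA}
\frac{z}{\varphi(z)}=X-s(\nu-\eps X),\qquad 1-s(\kappa_i-\eps)\ge0 .
\end{equation}

\begin{lem}\label{lem-cover}
The map \eqref{Psi} satisfies $\pi(\Omega)\subset\Psi(A)$.
\end{lem}

\begin{proof}
Write a given point of $\pi(\Omega)$ as $t_0e$ with $|e|=1$, and let $z_t\in\HH$
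be the point with $\pi z_t=te$. Let $(a,b)$ be the largest interval containing
$t_0$ on which $z_t\in\Omega$. As $z_a,z_b\in\Sigma$, the continuous function
$t\mapsto t/\varphi(z_t)$ on $[a,b]$ fixes both endpoints. So it takes the value
$t_0$ at some $t$. Then $t_0e=\pi(z_t/\varphi(z_t))$, which lies in $\Psi(A)$ by
\eqref{onA}.
\end{proof}

\begin{lem}\label{lem-jac}
On $A$ we have
$|\det d\Psi|=(\lambda'-\eps u)\prod_{i=1}^n\bigl(1-s(\kappa_i-\eps)\bigr)$.
\end{lem}

\begin{proof}
If $e_1,\dots,e_n$ are orthonormal principal directions, then
\[
\partial_s\Psi=-\pi(\nu-\eps X),\qquad
d\Psi(e_i)=\bigl(1-s(\kappa_i-\eps)\bigr)\pi e_i .
\]
The Lorentz orthonormal frame $X,\nu,e_1,\dots,e_n$ has determinant $\pm1$. By
\eqref{model}, the vector $p=(1,0)$ equals $\lambda'X-u\nu$ modulo the $e_i$.
Hence
\[
\det\bigl(\pi(\nu-\eps X),\pi e_1,\dots,\pi e_n\bigr)
=\det(p,\nu-\eps X,e_1,\dots,e_n)=\pm(\lambda'-\eps u).
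\]
The lemma follows, since $\lambda'-\eps u>0$ and the other factors are
nonnegative on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-H}]
On $A$ the numbers $1-s(\kappa_i-\eps)$ are nonnegative and have mean
$1-s(p_1-\eps)$. In particular, $A$ is contained in
\[
\hat A=\{(X,s):0\le s\le 1/(p_1(X)-\eps)\}.
\]
The two lemmas, the area formula and the arithmetic-geometric mean inequality
give
\begin{align*}
\int_\Omega\lambda'\,dv=\Vol(\pi(\Omega))
&\le\int_A|\det d\Psi|\,ds\,d\mu\\
&\le\int_{\hat A}(\lambda'-\eps u)\bigl(1-s(p_1-\eps)\bigr)^n\,ds\,d\mu
=\frac1{n+1}\int_\Sigma\frac{\lambda'-\eps u}{p_1-\eps}\,d\mu .
\end{align*}
This is \eqref{main}.

Suppose that equality holds. The integrand over $\hat A$ is positive in the
interior of $\hat A$, and $A$ is closed, so $A=\hat A$. Taking
$s=1/(p_1-\eps)$, we find that every $X\in\Sigma$ is nearest to some
$z\in\Omega$ with $\coth w(z)=p_1(X)$. By \eqref{near} we have $\kappa_i\le p_1$
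for all $i$, so $h=p_1g$ on $\Sigma$.

The remaining step also covers $n=1$, where umbilicity says nothing. The
function $G$ in \eqref{G} now has $G''(0)=0$ at its minimum, and therefore
\[
0=G'''(0)=-\sinh w\,(p_1\circ\gamma)'(0).
\]
So $p_1$ and $w$ are constant along a component $\Sigma_0$ of $\Sigma$. The
point $z=\cosh w\,X-\sinh w\,\nu$ is constant too, because
$dz=(\cosh w-p_1\sinh w)\,dX=0$. Thus $\Sigma_0$ is the boundary of the open
ball of radius $w$ about $z$. This ball lies in $\Omega$, and it equals $\Omega$
since $\Omega$ is connected.
\end{proof}

\section{Proof of Theorem \ref{thm-W}}\label{sec-W}

Throughout this section $f=\lambda'$. We first derive the case of the weighted
Reilly formula that we need.

\begin{lem}\label{lem-R}
Let $D\subset M$ be a smooth bounded domain with $f>0$ on $\bar D$. Let
$Y=f\bn\psi$ with $\psi\in C^\infty(\bar D)$. Suppose that $\divv(fY)=(n+1)f$,
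and that $Y=a\nu+T$ on $\partial D$ with $T$ tangential and $a$ locally
constant. Define $S\xi=\bn_\xi Y+f^{-1}\metric{Y}{\xi}\bn f$. Then
\begin{equation}\label{R}
n\int_{\partial D}(u-a^2fp_1)\,d\mu
=\int_D\bigl(f|S-I|^2+Q(Y,Y)\bigr)dv+\int_{\partial D}fB(T,T)\,d\mu .
\end{equation}
\end{lem}

\begin{proof}
As a bilinear form, $S=f\bn^2\psi+df\otimes d\psi+d\psi\otimes df$ is symmetric.
Its trace is $\divv Y+Y(f)/f=n+1$. We insert $\divv Y=n+1-Y(f)/f$ into the Ricci
identity $\divv(\bn_YY)=\tr((\bn Y)^2)+Y(\divv Y)+\Ric(Y,Y)$ and obtain
\[
\divv(f\bn_YY)=f\tr((\bn Y)^2)+f^{-1}Y(f)^2+(f\Ric-\bn^2f)(Y,Y).
\]
Also,
\begin{align*}
\divv(|Y|^2\bn f)&=2\metric{\bn_{\bn f}Y}{Y}+|Y|^2\bar\Delta f,\\
f|S|^2=f\tr(S^2)&=f\tr((\bn Y)^2)+2\metric{\bn_{\bn f}Y}{Y}+f^{-1}Y(f)^2 .
\end{align*}
Since $fSY=f\bn_YY+|Y|^2\bn f$, these give $\divv(fSY)=f|S|^2+Q(Y,Y)$. As
$|S-I|^2=|S|^2-(n+1)$, it follows that
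\begin{equation}\label{div}
\divv\bigl(fSY-(n+1)fY+nV\bigr)=f|S-I|^2+Q(Y,Y).
\end{equation}
On $\partial D$ we have $\metric{ST}{\nu}=-B(T,T)$, and the tangential trace of
$S$ is
\begin{equation}\label{trace}
n+1-\metric{S\nu}{\nu}=nap_1+f^{-1}\divv_{\partial D}(fT).
\end{equation}
So the normal component of the field in \eqref{div} is
\[
n(u-a^2fp_1)-fB(T,T)-\divv_{\partial D}(afT),
\]
and the divergence theorem gives \eqref{R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-W}]
Put $c=\int_\Sigma u\,d\mu\big/\int_\Sigma f\,d\mu$, and set $a=c$ on $\Sigma$.

In case (1) take $D=\Omega$. Then $f>0$ on $\bar D$. Indeed, if $M$ closes up at
$r=0$, this holds by convention. Otherwise $r$ has no critical point, so the
intervals $r(\bar\Omega)$ and $r(\Sigma)$ coincide.

In case (2) take $D=\Omega\cap\{r>\delta\}$ with $0<\delta<\min_\Sigma r$. On the
inner boundary $N_\delta=\{\delta\}\times N$ we have $\nu=-\partial_r$,
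$u=-\lambda$, $p_1=-f/\lambda$ and $B=(\lambda''/\lambda'-\lambda'/\lambda)g$. By
\eqref{H} we can fix $\delta$ so small that $B>0$ there. Set $a=-\lambda/f$ on
$N_\delta$, so that
\[
fa=u\quad\text{and}\quad u-a^2fp_1=0\qquad\text{on }N_\delta .
\]

In both cases $D$ is connected, and \eqref{Mink} gives $c>0$ and
$\int_{\partial D}fa\,d\mu=(n+1)\int_Df\,dv$. The latter is the solvability
condition for the uniformly elliptic Neumann problem
\[
\divv(f^2\bn\psi)=(n+1)f\ \text{ in }D,\qquad
f^2\bn_\nu\psi=fa\ \text{ on }\partial D,
\]
which therefore has a solution $\psi\in C^\infty(\bar D)$. Every term on the
right of \eqref{R} is nonnegative, so
\[
E:=\int_\Sigma(u-c^2fp_1)\,d\mu\ge0 .
\]
This is the Minkowski type inequality of Li and Xia.

Now put $\beta=1-c\eps$, so that $cp_1-1=c(p_1-\eps)-\beta$. Expanding the
square below, and using
$c\int_\Sigma up_1\,d\mu=c\int_\Sigma f\,d\mu=\int_\Sigma u\,d\mu$, we get
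\begin{equation}\label{square}
\beta^2\int_\Sigma\Bigl(\frac{f-\eps u}{p_1-\eps}-u\Bigr)d\mu
=E+\int_\Sigma\frac{f-\eps u}{p_1-\eps}\,(cp_1-1)^2\,d\mu .
\end{equation}
Both terms on the right are nonnegative. If $\beta$ were zero, then
$cp_1-1=c(p_1-\eps)$ would vanish nowhere, and the right side would be positive
while the left side is zero. Hence $\beta\ne0$, and \eqref{square} proves
\eqref{main} and \eqref{main2}.

Suppose that equality holds. Then $cp_1\equiv1$ and $E=0$, so $S=I$ by
\eqref{R}. On $\Sigma$ we have $T=f\nabla\psi$, and \eqref{trace} becomes
$\divv_\Sigma(f^2\nabla\psi)=0$. Multiplying by $\psi$ and integrating gives
$T=0$. Thus $Y=c\nu$ on $\Sigma$, and $S=I$ yields $ch=g$. So $\Sigma$ is umbilic
with constant mean curvature.

In case (2), formula \eqref{R} also forces $T=0$ on $N_\delta$, that is, $Y=V/f$
there. Because $\bn f$ is parallel to $V$, the field $V/f$ solves the same
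equation as $Y$, namely
\[
\bn_\xi Y+f^{-1}\metric{Y}{\xi}\bn f=\xi .
\]
Along any curve this is a linear ordinary differential equation, so $Y=V/f$
throughout $\bar D$. Hence $\nu=\partial_r$ on $\Sigma$, and each component of
$\Sigma$ is a slice. There is only one, since $\Omega$ is connected and adjacent
to $\partial M$.
\end{proof}

\end{document}
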